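# A short proof of Lusztig's theorem on antiorbital complexes for cyclic quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig described, in sufficiently large characteristic, the Fourier transforms of the intersection complexes of all orbits in a representation space of a cyclic quiver. His proof uses canonical bases, Springer theory and the decomposition theorem. We give a short proof that uses none of these and works in every positive characteristic.

## 1. Introduction

**Known results.** The theorem in question is [L3, Theorem 2.6], stated in §2 below. Lusztig proves it for the cyclic quiver with $m$ vertices when the characteristic $p$ does not divide $m$ and is sufficiently large. He remarks that the last assumption is probably unnecessary. His proof rests on three substantial results.

1. *The theory of canonical bases for affine $\mathfrak{sl}_m$.* From [L1, 10.14] and [L2, 5.9] he deduces that the Fourier transform permutes the intersection complexes of aperiodic nilpotent orbits. The arguments of [L2] are in characteristic zero, which causes the restriction to large $p$.
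2. *The decomposition theorem*, for the remaining nilpotent orbits.
3. *Springer theory for $\mathfrak{gl}_n$*, for the non-nilpotent orbits.

Later work concerns nilpotent orbits. Hennecart [H] studies them over $\mathbb C$ by means of singular supports. Xue [X] treats the analogous problem for $SL_N$ with nearby cycles, and quotes [L3] and [H] for the aperiodic case. I know of no proof of the full theorem other than Lusztig's.

**What is new.** We prove the full theorem without 1, 2 or 3, for all $p$ and $m$. The statement in 1 comes out as a corollary.

The point is that no induced complex ever has to be decomposed. The transforms of the orbital complexes with a single eigenvalue $\lambda$ form a class that is closed under taking composition factors of induced complexes. Each sheaf that the theorem predicts to lie in this class is built from smaller ones as such a factor, and this factor is visible at the generic point of the support. There are as many predicted sheaves as orbits, so the class contains nothing else.

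**Credit.** The induction product, Lemmas 1–3, the rank-one computation and the use of the count (1) all appear in some form in [L3]. The linear algebra in Lemma 4 is due to Deng and Du [DD, Proposition 3.7 and Theorem 4.1], who used it, following Ringel [R], to construct monomial bases. Step 2 of §5 is Gallagher's lemma from Clifford theory. All of these are proved here. We quote only general facts on perverse sheaves and the Fourier transform, listed in §3, and the theorem of Deligne that is needed to state the result.

## 2. The theorem

Let $k=\overline{\mathbb F}_p$, $m\ge1$ and $I=\mathbb Z/m$. We use $\overline{\mathbb Q}_\ell$-sheaves with $\ell\neq p$, and fix a nontrivial Artin–Schreier sheaf $\mathcal L_\psi$ on $\mathbb A^1$. Functors are derived, Tate twists are ignored, and $\simeq$ means isomorphism up to shift. Intersection complexes are perverse and are extended by zero.

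Let $V$ be an $I$-graded vector space with dimension vector $|V|\in\mathbb N^I$, and put $\delta=(1,\dots,1)$. The group $G_V=\prod_i GL(V_i)$ acts on
$$E_V^\pm=\{x\in\operatorname{End}V:\ xV_i\subset V_{i\pm1}\text{ for all }i\}.$$
The pairing $\operatorname{tr}(xy)$ defines the Fourier–Deligne transform $\mathfrak F$ from $E_V^+$ to $E_V^-$. The opposite orientation is obtained by relabelling $i\mapsto -i$.

### Orbits

The *spectrum* of $x\in E_V^\pm$ is the set of eigenvalues of $x^m$. It is constant on orbit closures. The *$\lambda$-part* of $x$ is the generalized $\lambda$-eigenspace of $x^m$.

For $\lambda\ne0$, the map $x$ is invertible on the $\lambda$-part. This part therefore has dimension $n\delta$ for some $n$. It is classified by the Jordan type of $x^m$ in degree $0$, a partition of $n$.

The $0$-part has a homogeneous basis made of *strings* $e,xe,\dots,x^{l-1}e$ with $x^le=0$. A string has type $(i,l)$ if its degrees are $i,i-1,\dots,i-l+1$, read from the first vector for $E^-_V$ and from the last for $E^+_V$. The $0$-part is classified by the multiset of these types, called a *multisegment*. Let $\mathcal P_\nu$ be the finite set of multisegments $\sigma$ with dimension vector $|\sigma|=\nu$.

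Thus the orbits in the spaces $E_V^+$ are indexed by families $\theta=(\theta_\lambda)_{\lambda\in k}$. Here $\theta_0$ is a multisegment and the other $\theta_\lambda$ are partitions, almost all empty. Stabilizers are connected, being open in endomorphism algebras. So a simple equivariant perverse sheaf whose support is an orbit closure is the intersection complex of that orbit with constant coefficients. These are the *orbital complexes* $A_\theta$.

A multisegment is *aperiodic* if there is no $l$ for which it contains all the $(i,l)$, $i\in I$. Let $\widehat{\mathcal P}_\nu$ be the set of pairs $(\sigma,\rho)$, with $\sigma$ aperiodic and $\rho$ a partition, such that $|\sigma|+|\rho|\delta=\nu$. Add to $\sigma$ all the $(i,l)$, $i\in I$, once for each part $l$ of $\rho$. This is a bijection onto $\mathcal P_\nu$, so
$$\#\widehat{\mathcal P}_\nu=\#\mathcal P_\nu. \tag{1}$$

### Strata

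Let $C_n$ be the variety of $n$-element subsets of $k^*$, that is, of monic squarefree polynomials of degree $n$ with nonzero constant term. Ordering the subset gives a connected étale $\mathfrak S_n$-cover $\widetilde C_n\to C_n$, with $\widetilde C_n$ open in $\mathbb G_m^n$.

Suppose $|V|=n\delta+|\sigma|$. Let $S_{n,\sigma}\subset E_V^-$ be the set of $y$ whose $0$-part has type $\sigma$ and whose spectrum has $n$ distinct nonzero elements. These elements define a $G_V$-invariant morphism
$$\chi:S_{n,\sigma}\to C_n .$$

The set $O_\sigma=S_{0,\sigma}$ is a nilpotent orbit, and $S_{n,\emptyset}$ is open and dense. In general, for $N\gg0$, the map $y\mapsto(\operatorname{im}y^N,\ker y^N)$ makes $S_{n,\sigma}$ a bundle with fibre $S_{n,\emptyset}\times O_\sigma$ over a homogeneous space of $G_V$. So $S_{n,\sigma}$ is a smooth irreducible locally closed subvariety.

The map $\chi$ has a section. To get one, put the companion matrix of the polynomial on one arrow and identity matrices on the others, and take the direct sum with a fixed element of $O_\sigma$. Hence, if $\mathcal M$ is an irreducible local system on $C_n$, then $\chi^*\mathcal M$ is irreducible and determines $\mathcal M$. Put
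$$K(\sigma,\mathcal M)=IC(S_{n,\sigma},\chi^*\mathcal M).$$
This is a simple equivariant perverse sheaf. It determines $n$, $\sigma$ and $\mathcal M$, because distinct strata are disjoint and so have distinct closures.

### Local systems

Let $\mathrm{sum}:\mathbb G_m^m\to\mathbb A^1$ and $\mathrm{prod}:\mathbb G_m^m\to\mathbb G_m$ be the sum and product of the coordinates. By Deligne [D, Théorème 7.8], the Kloosterman complex $\mathrm{Kl}=\mathrm{prod}_!\,\mathrm{sum}^*\mathcal L_\psi[m-1]$ is a local system of rank $m$ on $\mathbb G_m=C_1$. For $\lambda\neq0$ let $\mathcal K_\lambda$ be its pullback under $t\mapsto\lambda t$. Put $\mathcal K_0=\overline{\mathbb Q}_\ell$.

By permuting the factors, $\mathcal K_\lambda^{\boxtimes n}$ descends from $\widetilde C_n$ to a local system $\mathcal K_\lambda^{(n)}$ on $C_n$. For a partition $\rho$ of $n$, regard the irreducible representation $\Pi_\rho$ of $\mathfrak S_n$ as a local system on $C_n$, and put
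$$\mathcal M_{\lambda,\rho}=\mathcal K_\lambda^{(n)}\otimes\Pi_\rho .$$

Let $C_{a,b}\subset C_a\times C_b$ consist of the disjoint pairs. The union map $u:C_{a,b}\to C_{a+b}$ is finite étale. The formula
$$\mathcal M'\circ\mathcal M''=u_*\big((\mathcal M'\boxtimes\mathcal M'')|_{C_{a,b}}\big)$$
defines a commutative and associative product of local systems.

Let $\pi$ consist of an aperiodic multisegment $\sigma$ and partitions $\pi_\lambda$ for $\lambda\in k$, almost all empty. Put $n=\sum_{\lambda\in k}|\pi_\lambda|$. Let $\mathcal M_\pi$ be the $\circ$-product of the $\mathcal M_{\lambda,\pi_\lambda}$, and let $\mathcal E_\pi=\chi^*\mathcal M_\pi$ on $S_{n,\sigma}$. This is the local system of [L3, 2.5]. (Our $n$ is called $z$ there. The sum defining $z$ must include $\lambda=0$, as it does in [L3, 2.12].)

**Theorem.** *Let $p$ and $m$ be arbitrary.*

(a) *Every local system $\mathcal E_\pi$ is irreducible.*

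(b) *There are bijections $\Psi_\nu:\mathcal P_\nu\to\widehat{\mathcal P}_\nu$ for $\nu\in\mathbb N^I$, and permutations $\Phi_{d,\lambda}$ of the set of partitions of $d$ for $d\ge0$ and $\lambda\in k^*$, with the following property. Given $\theta$, define $\pi$ by*
$$(\sigma,\pi_0)=\Psi_{|\theta_0|}(\theta_0),\qquad \pi_\lambda=\Phi_{|\theta_\lambda|,\lambda}(\theta_\lambda)\quad(\lambda\ne0).$$
*Then $\mathfrak F A_\theta\cong IC(S_{n,\sigma},\mathcal E_\pi)$.*

## 3. The induction product

We use the following general facts. The first three concern the Fourier transform on vector bundles [La, §§1.2–1.3].

- **(F1)** $\mathfrak F$ is an equivalence and is exact for the perverse t-structure.
- **(F2)** $\mathfrak F$ commutes with $\boxtimes$, and with pullback and $!$-pushforward along morphisms of the base. It preserves equivariance.
- **(F3)** For a linear map $f$ with transpose $f^t$, we have $\mathfrak Ff_!\simeq(f^t)^*\mathfrak F$ and $\mathfrak Ff^*\simeq(f^t)_!\mathfrak F$.
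- **(P1)** Shifted pullback along a smooth surjection with connected fibres is fully faithful on perverse sheaves, and its image is closed under subquotients [BBD, 4.2.5–4.2.6]. For a connected group, equivariance passes to subquotients, and equivariant perverse sheaves descend uniquely along torsors.
- **(P2)** A proper bijective morphism of $k$-varieties is a universal homeomorphism. It therefore identifies the categories of sheaves on its source and target.

A *constituent* of a complex is a composition factor of one of its perverse cohomology sheaves.

Let $A$ and $B$ be simple equivariant perverse sheaves on $E^\pm_{V'}$ and $E^\pm_{V''}$, and let $|V|=|V'|+|V''|$. Let $\mathrm{Gr}$ be the projective variety of graded subspaces $W\subset V$ with $|W|=|V''|$. Over $\mathrm{Gr}$ there are maps of vector bundles
$$L^\pm\xleftarrow{\ q\ }P^\pm\xrightarrow{\ j\ }\mathrm{Gr}\times E_V^\pm ,$$
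with fibres
$$P^\pm_W=\{x\in E_V^\pm:xW\subset W\},\qquad L^\pm_W=E^\pm_{V/W}\times E^\pm_W,\qquad q(x)=(x_{V/W},x_W).$$

The pairs of graded isomorphisms $V/W\cong V'$, $W\cong V''$ form a $G_{V'}\times G_{V''}$-torsor over $\mathrm{Gr}$ that trivializes $L^\pm$. By (P1), $A\boxtimes B$ descends from this trivialization to a complex $A\,\widetilde\boxtimes\,B$ on $L^\pm$. Then $H=q^*(A\,\widetilde\boxtimes\,B)$ is a shifted simple perverse sheaf. Its support is the irreducible variety
$$Z=\{(W,x)\in P^\pm:\ x_{V/W}\in\operatorname{supp}A,\ x_W\in\operatorname{supp}B\}.$$
Let $\mu:P^\pm\to E_V^\pm$ be the projection, which is proper, and define
$$A*B=\mu_*H .$$
This complex is supported on $\mu(Z)$. Its constituents are $G_V$-equivariant by (P1).

**Lemma 1.** $\mathfrak F(A*B)\simeq\mathfrak FA*\mathfrak FB$.

*Proof.* Write $E^-$ for the trivial bundle $\mathrm{Gr}\times E_V^-$, and let $N=\ker(P^-\to L^-)$. In block form, $P^\pm$ consists of the upper triangular maps and $N$ of the strictly upper triangular ones. So the trace pairing identifies the dual of $P^+$ with $E^-/N$, and the dual of $L^+$ with $P^-/N=L^-$.

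The transposes of $j$ and $q$ are then the natural maps
$$\alpha:E^-\to E^-/N,\qquad \beta:P^-/N\to E^-/N .$$
Their fibre product is $P^-$. By (F3) and base change,
$$\mathfrak F\,j_!q^*\simeq\alpha^*\beta_!\,\mathfrak F\cong j_!q^*\,\mathfrak F .$$
By (F2) and the uniqueness of descent, $\mathfrak F(A\,\widetilde\boxtimes\,B)\simeq\mathfrak FA\,\widetilde\boxtimes\,\mathfrak FB$. Now push forward along $\mathrm{Gr}\to\mathrm{pt}$, using (F2). ∎

## 4. Three products

**Lemma 2.** *If the orbits $\theta'$ and $\theta''$ have disjoint spectra and $\theta$ is their direct sum, then $A_{\theta'}*A_{\theta''}\simeq A_\theta$.*

*Proof.* Let $(W,x)\in Z$. Then $W$ is the sum of the $\lambda$-parts of $x$ for $\lambda$ in the spectrum of $\theta''$, and $x\cong x_{V/W}\oplus x_W$. So $\mu$ is injective on $Z$, and it maps a dense open subset of $Z$ onto the orbit $\theta$. By (P2), $\mu_*H$ is a shifted simple equivariant perverse sheaf whose support is the closure of this orbit. ∎

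**Lemma 3.** *Let $\mathcal M'$ and $\mathcal M''$ be irreducible local systems on $C_a$ and $C_b$, and put $S=S_{a+b,\sigma}$. Then $T=K(\emptyset,\mathcal M')*K(\sigma,\mathcal M'')$ is supported on $\overline S$, and*
$$T|_S\simeq\chi^*(\mathcal M'\circ\mathcal M'').$$
*In particular, $K(\sigma,\mathcal M)$ is a constituent of $T$ for every irreducible summand $\mathcal M$ of $\mathcal M'\circ\mathcal M''$.*

*Proof.* Let $Z^\circ\subset Z$ be the dense open set on which
$$y_{V/W}\in S_{a,\emptyset},\qquad y_W\in S_{b,\sigma},\qquad \chi(y_{V/W})\cap\chi(y_W)=\emptyset .$$
Then $\mu(Z^\circ)\subset S$, so $\mu(Z)\subset\overline S$.

Conversely, let $(W,y)\in Z$ with $y\in S$. The spectra of $y_{V/W}$ and $y_W$ have at most $a$ and $b$ nonzero elements respectively, and their union has $a+b$. So both bounds are attained and the two sets are disjoint. It follows that $y_{V/W}$ is invertible. Hence $W$ is the sum of the $0$-part of $y$ and $b$ of its other parts, and $(W,y)\in Z^\circ$. Every choice of $b$ such parts occurs.

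Thus $Z^\circ=Z\cap\mu^{-1}(S)$, and the map
$$Z^\circ\to S\times_{C_{a+b}}C_{a,b},\qquad (W,y)\mapsto\big(y,\chi(y_{V/W}),\chi(y_W)\big),$$
is a proper bijection. On $Z^\circ$, the complex $H$ is a shift of the pullback of $\mathcal M'\boxtimes\mathcal M''$. The formula for $T|_S$ follows from (P2) and base change.

The last assertion holds because restriction to the open subset $S\subset\overline S$ is t-exact and sends each simple perverse sheaf to a simple one or to zero. ∎

Suppose $m\ge2$ and $V'$ is one-dimensional of degree $i$. Then $E_{V'}^\pm$ is a point. Let $\Theta_i$ be the constant sheaf on it.

**Lemma 4.** *Let $\sigma\neq\emptyset$ be aperiodic. Then $m\ge2$, and $IC(O_\sigma)$ is a constituent of $\Theta_i*IC(O_\tau)$ for some $i\in I$ and some aperiodic $\tau$.*

*Proof.* Let $l_i$ be the greatest $l$ with $(i,l)\in\sigma$, or $0$ if there is none. Since $\sigma$ is nonempty and aperiodic, the $l_i$ are not all equal. So $m\geq 2$, and $l_i>l_{i-1}$ for some $i$. Take the least $l>l_{i-1}$ with $(i,l)\in\sigma$. Define $\tau$ by replacing one copy of $(i,l)$ in $\sigma$ with $(i-1,l-1)$, or by deleting it if $l=1$.

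*The multisegment $\tau$ is aperiodic.* Otherwise $l>1$, $\tau$ contains every type of length $l-1$, and $(i-1,l-1)\notin\sigma$. Then $(i,l-1)\in\sigma$ and $l-1>l_{i-1}$. This contradicts the choice of $l$.

*For the product $\Theta_i*IC(O_\tau)$ we have $\mu(Z)=\overline{O_\sigma}$.* Fix $W$ and $y_W\in O_\tau$, and write $V=W\oplus ke$ with $e\in V_i$. An extension $y$ of $y_W$ is given by an arbitrary vector $ye\in W_{i-1}$.

Choose a basis of strings in $W$. Let $f_1,\dots,f_r$ be the first vectors of the strings that start in degree $i-1$. These strings have length at most $l-1$. If $l=1$, then $r=0$. If $l>1$, number them so that the string of $f_1$ has length $l-1$. Write
$$ye=c_1f_1+\dots+c_rf_r+yw,\qquad w\in W_i .$$
Then $y^l(e-w)=0$. Suppose that $l=1$ or $c_1\ne0$. Then $e-w$ starts a string of type $(i,l)$. Together with the strings of $W$ other than that of $f_1$, it forms a basis of $V$. So $y\in O_\sigma$. These pairs $(W,y)$ are dense in $Z$, and $\mu(Z)$ is closed and $G_V$-stable. Hence $\mu(Z)=\overline{O_\sigma}$.

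*The product is nonzero on $O_\sigma$.* The complex $H$ is a shift of the intersection complex of $Z$ with constant coefficients. Its lowest cohomology sheaf is the underived direct image of the constant sheaf on a dense open subset of $Z$. So this sheaf contains the constant sheaf on $Z$, and has a nonzero section on every nonempty fibre of $\mu|_Z$. Sections of the lowest cohomology sheaf form the lowest hypercohomology group. By proper base change, $\mu_*H$ is therefore nonzero at every point of $\mu(Z)$.

Thus some constituent has support $\overline{O_\sigma}$. Being equivariant, it is $IC(O_\sigma)$. ∎

## 5. Proof of the theorem

For $\lambda\in k$, let $\mathcal A_\lambda$ be the class of sheaves $\mathfrak FA_\theta$, in all dimensions, such that the spectrum of $\theta$ is contained in $\{\lambda\}$. It has the following closure property:
$$\text{if }K',K''\in\mathcal A_\lambda,\text{ then every constituent of }K'*K''\text{ lies in }\mathcal A_\lambda. \tag{2}$$
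Indeed, write $K'=\mathfrak FA'$ and $K''=\mathfrak FA''$. The complex $A'*A''$ is supported on the set where $x^m-\lambda$ is nilpotent. This set is a finite union of orbits, so all constituents of $A'*A''$ are orbital. Now apply Lemma 1 and (F1).

**Step 1. The local system $\mathcal K_\lambda$ is irreducible, and $K(\emptyset,\mathcal K_\lambda)\in\mathcal A_\lambda$.**

Let $|V|=\delta$. Then $E_V^\pm=\mathbb A^m$ with pairing $\sum x_iy_i$. We have $S_{1,\emptyset}=\mathbb G_m^m$ and $\chi(y)=\prod y_i$. Let $X$ be the closed orbit $\{0\}$ if $\lambda=0$, and the closed orbit $\{\prod x_i=\lambda\}$ if $\lambda\neq0$. Then
$$\mathfrak F(IC(X))|_{S_{1,\emptyset}}\simeq\chi^*\mathcal K_\lambda .$$
This is clear for $\lambda=0$. For $\lambda\ne0$ it is base change: the substitution $t_i=x_iy_i$ identifies $X\times S_{1,\emptyset}$ with $\{(t,y):\prod t_i=\lambda\chi(y)\}$, and turns the pairing into $\sum t_i$. Since $\mathfrak F(IC(X))$ is simple, both claims follow.

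**Step 2. For fixed $\lambda$, the $\mathcal M_{\lambda,\rho}$ are irreducible and pairwise non-isomorphic.**

Let $R$ be the representation of $\pi_1(C_n)$ given by $\mathcal K_\lambda^{(n)}$. The normal subgroup $\Gamma=\pi_1(\widetilde C_n)$ has quotient $\mathfrak S_n$. It surjects onto $\pi_1(\mathbb G_m)^n$, so it acts irreducibly on $R$ by Step 1.

By Schur's lemma, the $\Gamma$-stable subspaces of $R\otimes\Pi_\rho$ are the $R\otimes U$ with $U\subset\Pi_\rho$. Such a subspace is $\pi_1(C_n)$-stable only if $U$ is $\mathfrak S_n$-stable. So $R\otimes\Pi_\rho$ is irreducible. It determines $\rho$, because $\operatorname{Hom}_\Gamma(R,R\otimes\Pi_\rho)=\Pi_\rho$.

**Step 3. Let $\sigma$ be aperiodic, with $\sigma=\emptyset$ if $\lambda\ne0$. Then $K(\sigma,\mathcal M_{\lambda,\rho})\in\mathcal A_\lambda$ for every $\rho$.**

We use induction on $n=|\rho|$. For $n=0$ the sheaf is $IC(O_\sigma)$. If $\sigma=\emptyset$, then $V=0$ and the claim is trivial. Otherwise $\lambda=0$. Since $\Theta_i\in\mathcal A_0$, the claim follows from Lemma 4 and (2) by induction on $\dim V$.

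For $n>0$, choose a partition $\rho'$ of $n-1$ such that $\Pi_{\rho'}$ occurs in the restriction of $\Pi_\rho$. The projection formula gives
$$\mathcal K_\lambda\circ\mathcal M_{\lambda,\rho'}\cong\mathcal K_\lambda^{(n)}\otimes\operatorname{Ind}_{\mathfrak S_{n-1}}^{\mathfrak S_n}\Pi_{\rho'} .$$
By Frobenius reciprocity, $\mathcal M_{\lambda,\rho}$ is a summand of this local system. By Lemma 3, $K(\sigma,\mathcal M_{\lambda,\rho})$ is a constituent of $K(\emptyset,\mathcal K_\lambda)*K(\sigma,\mathcal M_{\lambda,\rho'})$. Both factors lie in $\mathcal A_\lambda$, by Step 1 and induction, so (2) applies.

**Step 4. Counting.**

For fixed $\lambda$, the sheaves of Step 3 are pairwise non-isomorphic. This follows from Step 2, since $K(\sigma,\mathcal M)$ determines $\sigma$ and $\mathcal M$.

Let $\lambda\neq0$. In dimension $d\delta$, the class $\mathcal A_\lambda$ has exactly one member for each partition of $d$. Step 3 supplies that many members, so it supplies all of them. This defines a permutation $\Phi_{d,\lambda}$ by
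$$\mathfrak FA_{\theta_\lambda}\cong K(\emptyset,\mathcal M_{\lambda,\rho}),\qquad\rho=\Phi_{d,\lambda}(\theta_\lambda).$$
Here $A_{\theta_\lambda}$ is the orbital complex of the family whose only nonempty entry is $\theta_\lambda$.

Let $\lambda=0$. In dimension $\nu$, the class $\mathcal A_0$ has $\#\mathcal P_\nu$ members. Step 3 supplies $\#\widehat{\mathcal P}_\nu$ members, which by (1) is all of them. This defines a bijection $\Psi_\nu$ by
$$\mathfrak FA_{\theta_0}\cong K(\sigma,\mathcal M_{0,\rho}),\qquad(\sigma,\rho)=\Psi_\nu(\theta_0).$$

**Step 5. Arbitrary orbits.**

Given $\theta$, define $\pi$ as in (b). We show that $\mathcal M_\pi$ is irreducible and that $\mathfrak FA_\theta\cong K(\sigma,\mathcal M_\pi)$. We use induction on the number of nonzero elements of the spectrum. If there are none, this is Steps 2 and 4.

Otherwise choose $\lambda\ne0$ in the spectrum. Obtain $\theta''$ and $\pi''$ from $\theta$ and $\pi$ by deleting the entry at $\lambda$. Lemma 2, Lemma 1, Step 4 and induction give
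$$\mathfrak FA_\theta\simeq\mathfrak FA_{\theta_\lambda}*\mathfrak FA_{\theta''}\cong K(\emptyset,\mathcal M_{\lambda,\pi_\lambda})*K(\sigma,\mathcal M_{\pi''}).$$
By Lemma 3, $\mathfrak FA_\theta$ is supported on $\overline{S_{n,\sigma}}$, and its restriction to $S_{n,\sigma}$ is a shift of $\chi^*\mathcal M_\pi=\mathcal E_\pi$. But $\mathfrak FA_\theta$ is a simple perverse sheaf. So $\mathcal E_\pi$ and $\mathcal M_\pi$ are irreducible, and $\mathfrak FA_\theta\cong IC(S_{n,\sigma},\mathcal E_\pi)$.

This proves (b). Since $\theta\mapsto\pi$ is a bijection, it also proves (a). ∎

## 6. Biorbital complexes

We also recover the classification [L3, 2.13] in every positive characteristic.

**Corollary.** *For a simple equivariant perverse sheaf $K$ on $E_V^-$, the following are equivalent:*

(i) *$K$ and $\mathfrak F^{-1}K$ both have nilpotent support;*

(ii) *$K$ and $\mathfrak F^{-1}K$ are both orbital;*

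(iii) *$K\cong IC(O_\sigma)$ with $\sigma$ aperiodic.*

*Proof.* Step 3 shows that (iii) implies (i). There are finitely many nilpotent orbits, so (i) implies (ii). Assume (ii). By the theorem, $K\cong IC(S_{n,\sigma},\mathcal E_\pi)$ with $\sigma$ aperiodic. The spectrum is constant on the support of $K$, while $\chi$ maps $S_{n,\sigma}$ onto $C_n$. Hence $n=0$. ∎

The inverse of $\mathfrak F$ is the Fourier transform for $\psi^{-1}$, so the corollary also holds with $E_V^+$ and $E_V^-$ exchanged. Therefore $\mathfrak F$ matches the intersection complexes of the aperiodic orbits on the two sides. This is the statement [L3, 2.9(a)] that the original proof takes from the theory of canonical bases.

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[D] P. Deligne, *Applications de la formule des traces aux sommes trigonométriques*, in SGA 4½, Lecture Notes in Math. 569, Springer, 1977.

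[DD] B. Deng, J. Du, *Monomial bases for quantum affine $\mathfrak{sl}_n$*, Adv. Math. 191 (2005), 276–304; arXiv:math/0307257.

[H] L. Hennecart, *Microlocal characterization of Lusztig sheaves for affine quivers and $g$-loops quivers*, Represent. Theory 26 (2022), 17–67.

[La] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987), 131–210.

[L1] G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991), 365–421.

[L2] G. Lusztig, *Affine quivers and canonical bases*, Publ. Math. IHÉS 76 (1992), 111–163.

[L3] G. Lusztig, *Study of antiorbital complexes*, in Representation Theory and Mathematical Physics, Contemp. Math. 557, Amer. Math. Soc., 2011; arXiv:0910.4147.

[R] C. M. Ringel, *The composition algebra of a cyclic quiver*, Proc. London Math. Soc. 66 (1993), 507–537.

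[X] T. Xue, *Character sheaves for classical graded Lie algebras*, arXiv:2202.05831.
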